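\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\pd}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The initial-to-final problem on bounded domains]{Uniqueness and non-uniqueness in the initial-to-final inverse problem for diffusion equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of determining the potential $q(x,t)$ in the equation $\pd_tu-\Delta_xu+qu=0$, posed on a bounded domain with homogeneous Dirichlet condition, from the operator which sends the initial state to the state at one later time. In $\R^n$, $n\geq2$, this operator is known to determine rapidly decaying potentials. We show that on bounded domains uniqueness fails in every dimension, even modulo the natural gauge. On an interval the failure is universal: no bounded potential is determined and, under the Neumann condition, no bounded convection term is determined. We also prove uniqueness results. On every bounded domain, two potentials with the same data are gauge equivalent if their difference is piecewise analytic in time, and analyticity cannot be replaced by any Gevrey class of order larger than one. Bounded measurable potentials vanishing near the lateral boundary are determined on the product of an arbitrary bounded domain with a rectangle whose squared aspect ratio is irrational. On every box, the invisible potentials are exactly the sums of one-dimensional invisible potentials.
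\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega$ be a bounded domain (a connected open set) of $\R^n$, $n\geq1$, and let $T>0$. We write $Q=\Omega\times(0,T)$ and $\Sigma=\pd\Omega\times(0,T)$. All potentials and convection terms in this paper are real valued. For $q\in L^\infty(Q)$ and $f\in L^2(\Omega)$, the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}\pd_tu-\Delta_xu+q(x,t)u=0&\text{in }Q,\\
u(\cdot,0)=f&\text{in }\Omega,\\ u=0&\text{on }\Sigma\end{array}\right.
\end{equation}
has a unique solution $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$. The \emph{initial-to-final map} is the operator
\[
\UU_q:L^2(\Omega)\ni f\mapsto u(\cdot,T)\in L^2(\Omega).
\]
We ask whether $\UU_q$ determines $q$. Nothing is applied or measured at the intermediate times $0<t<T$.

\subsection{Motivations}
The potential $q$ is the rate of absorption or production of the diffusing quantity. Our question is whether an observer who can prepare any initial state, but sees only the outcome, can predict the evolution in between. If $q$ is extended periodically in time, $\UU_q$ is the monodromy operator of the equation. For an equation with a convection term and the Neumann condition, the question is whether one transition kernel of a reflected diffusion determines its drift.

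\subsection{Obstruction to uniqueness}
For $c\in L^\infty(0,T)$ we have $\UU_{q+c}=\exp(-\int_0^Tc\,dt)\,\UU_q$. Accordingly, we call $q_1$ and $q_2$ \emph{gauge equivalent} if
\begin{equation}\label{gauge}
q_2(x,t)=q_1(x,t)+c(t)\quad\text{with}\quad\int_0^Tc(t)\,dt=0.
\end{equation}
At best, $\UU_q$ determines the gauge class of $q$. We call $q$ \emph{invisible} if $\UU_q=\UU_0$.

\subsection{State of the art}
The recovery of a time-dependent potential on a bounded domain has mostly been studied with data on $\Sigma$. The results of Isakov \cite{Is} give uniqueness from data on the whole of $\pd Q$, and Choulli and Kian \cite{ChK} obtained logarithmic stability from lateral data alone. We refer to \cite{Zh} for a recent result which combines initial and final states with partial lateral data. These works use solutions which grow exponentially in space and do not satisfy the boundary condition in \eqref{eq}.

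The initial-to-final problem was introduced by Caro and Ruiz \cite{CR} for the Schr\"odinger equation in $\R^n$, $n\geq2$. They proved uniqueness for time-dependent potentials with super-exponential decay. Singular time-independent potentials are treated in \cite{CCPZ}, and stability in \cite{CZ}. The work closest to ours is that of Alberola, Aroua and Caro \cite{AAC}, who proved uniqueness for the heat equation in $\R^n$, $n\geq2$, for bounded time-dependent potentials with super-exponential decay. We know of no earlier result, positive or negative, on the determination of a general potential $q(x,t)$ by $\UU_q$ on a bounded domain.

\subsection{Non-uniqueness results}
Our first result shows that on an interval no potential is determined.

\begin{Thm}\label{t1}
Let $\Omega=(0,L)$, $q\in L^\infty(Q)$, $0<t_1<t_2<T$ and $r>0$. There exists $p\in C(\overline Q)$, supported in $[0,L]\times[t_1,t_2]$, such that
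\[
\UU_{q+p}=\UU_q,\qquad \norm{p}_{L^\infty(Q)}=r,\qquad p(0,\cdot)=0.
\]
In particular, $q$ and $q+p$ are not gauge equivalent. If $q=0$, one can choose $p$ in the Gevrey class of any given order $\sigma>1$ on $\overline Q$.
\end{Thm}

On a product of domains, the map associated with a sum of potentials in separate variables is the tensor product of their maps. Thus Theorem \ref{t1} gives counterexamples in every dimension.

\begin{cor}\label{c1}
Let $\Omega=\omega\times(0,L)$, with $\omega$ a bounded domain of $\R^{n-1}$. No bounded potential of the form $q'(x',t)+q''(x_n,t)$ is determined up to gauge by its initial-to-final map. For every $\sigma>1$ there are invisible potentials of Gevrey order $\sigma$ which are not gauge equivalent to zero.
\end{cor}

There is a similar result for convection terms. For $\Omega=(0,L)$ and $b\in L^\infty(Q)$, let $\mathcal V_b$ be the map $v(\cdot,0)\mapsto v(\cdot,T)$ associated with
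\begin{equation}\label{conv}
\pd_tv-\pd_x^2v+b(x,t)\pd_xv=0\ \text{ in }Q,\qquad \pd_xv=0\ \text{ on }\Sigma.
\end{equation}

\begin{prop}\label{p1}
For every $b\in L^\infty(Q)$ and $0<t_1<t_2<T$, there exists a non-zero $p\in C(\overline Q)$, supported in $[0,L]\times[t_1,t_2]$, such that $\mathcal V_{b+p}=\mathcal V_b$.
\end{prop}

\subsection{Uniqueness results}
We say that $p\in L^\infty(Q)$ is \emph{piecewise analytic in time} if there are $0=T_0<\dots<T_N=T$ such that, on each $(T_i,T_{i+1})$, the map $t\mapsto p(\cdot,t)$ agrees almost everywhere with an $L^\infty(\Omega)$-valued function which is real analytic near $[T_i,T_{i+1}]$.

\begin{Thm}\label{t2}
Let $\Omega$ be any bounded domain of $\R^n$, $n\geq1$, and let $q_1,q_2\in L^\infty(Q)$. If $q_2-q_1$ is piecewise analytic in time and $\UU_{q_1}=\UU_{q_2}$, then $q_1$ and $q_2$ are gauge equivalent.
\end{Thm}

The next two results need no regularity.

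\begin{Thm}\label{t3}
Let $\Omega=(0,L_1)\times\dots\times(0,L_n)$, $n\geq2$, and let $q_1,q_2\in L^\infty(Q)$.

\emph{(i)} If $L_i^2/L_j^2\notin\mathbb Q$ and $\UU_{q_1}=\UU_{q_2}$, then $\pd_{x_i}\pd_{x_j}(q_2-q_1)=0$ in $Q$. If in addition $q_1=q_2$ near $\overline\Sigma$, then $q_1=q_2$.

\emph{(ii)} Let the lengths be arbitrary and let $q_1=\sum_iq_{1,i}(x_i,t)$ with bounded $q_{1,i}$. Then $\UU_{q_1}=\UU_{q_2}$ if and only if $q_2=\sum_iq_{2,i}(x_i,t)$, where each $q_{2,i}$ is bounded and has the same initial-to-final map on $(0,L_i)$ as $q_{1,i}$.
\end{Thm}

\begin{Thm}\label{t4}
Let $\Omega=\omega\times(0,L_1)\times(0,L_2)$, where $\omega$ is any bounded domain of $\R^{n-2}$, $n\geq3$, and $L_1^2/L_2^2\notin\mathbb Q$. If $q_1,q_2\in L^\infty(Q)$ vanish near $\overline\Sigma$ and $\UU_{q_1}=\UU_{q_2}$, then $q_1=q_2$.
\end{Thm}

\subsection{Comments about our results}
By Theorem \ref{t1} and Corollary \ref{c1}, Theorem \ref{t2} becomes false, in every dimension, if analyticity is replaced by Gevrey regularity of any order $\sigma>1$. If all the ratios $L_i^2/L_j^2$, $i\neq j$, are irrational, Theorem \ref{t3} determines $q$ modulo sums $\sum_ip_i(x_i,t)$, and Corollary \ref{c1} shows that such differences do occur. We do not decide the question for bounded measurable potentials on every domain. For instance, it remains open for the disc, and for the square when neither potential has separated variables.

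The counterexamples use the binary Darboux transformation of the heat operator, which is classical \cite{BPPP,MS}. Its stationary version generates the isospectral sets of \cite{PT}. Our observation is that one of the two solutions entering this transformation may violate one boundary condition. It can then be chosen with compact support in time.

The uniqueness results rest on Proposition \ref{inter}. It states that, if two evolutions agree at time $T$, they are intertwined at all intermediate times by operators whose norms depend only on $T$ and on the size of the potentials. In its proof we absorb the potentials by means of a quadratic term in an exponential weight. This device is standard in proofs of backward uniqueness, and it is used in the space variable in \cite{DKSU} for elliptic equations and in \cite{CK} for parabolic equations. We apply it to trace class operators. On boxes, we then reduce the problem to directional averages of the potential, as is done in the spectral and semiclassical analysis of tori \cite{AM,ERT}, and we make the quasi-momentum complex, as in Thomas \cite{Th}.

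\subsection{Outline}
Section 2 contains some facts about abstract evolution equations. In Section 3 we prove the weighted estimate and construct the intertwining operators. Section 4, which is independent of the others, contains the proofs of Theorem \ref{t1} and Proposition \ref{p1}. We prove Theorem \ref{t2} in Section 5, and Theorems \ref{t3} and \ref{t4} in Section 6.

\section{Preliminary results}

Let $\HH$ be a separable complex Hilbert space and let $H\geq0$ be a self-adjoint operator with an orthonormal basis of eigenvectors, $He_a=\lambda_ae_a$. For a vector $u$ and a bounded operator $X$ we write
\[
u_a=\langle u,e_a\rangle,\qquad X_{ab}=\langle Xe_b,e_a\rangle,\qquad\nu_{ab}=\lambda_a-\lambda_b.
\]
We denote by $\mathscr S_1$ the trace class, with norm $\norm{\cdot}_1$. A \emph{bounded family} is a map $t\mapsto X(t)$ on $[0,T]$ with measurable entries and $\sup_t\norm{X(t)}<\infty$.

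Let $V$ be a bounded family, $f\in\HH$ and $g\in L^\infty(s,T;\HH)$. Consider the problem $u'+Hu+Vu=g$, $u(s)=f$, understood as a system for the absolutely continuous functions $u_a$. By Duhamel's formula and Gronwall's lemma, it has exactly one bounded solution. This solution is continuous and we write it as
\[
u(t)=U(t,s)f+\int_s^tU(t,r)g(r)\,dr.
\]
We set $U(t)=U(t,0)$. Problem \eqref{eq} is the case where $H$ is the Dirichlet Laplacian and $V(t)$ is the multiplication by $q(\cdot,t)$.

We recall the backward uniqueness theorem \cite{BT,LM}: if $u\in C([0,T];\HH)\cap L^2(0,T;D(H^{1/2}))$ satisfies $\norm{u'+Hu}\leq C\norm{(1+H)^{1/2}u}$ almost everywhere and $u(T)=0$, then $u=0$. Applying it to the equation and to its adjoint, we obtain that
\begin{equation}\label{bu}
U(t,s)\ \text{ is injective and has dense range.}
\end{equation}
For the same reason, \eqref{bu} remains true when $V(t)$ and its formal adjoint are only uniformly bounded from $D(H^{1/2})$ to $\HH$.

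For bounded families $X$ and $F$, we write $\LL X=F$ if all the entries of $X$ are absolutely continuous on $[0,T]$ and
\[
X_{ab}'+\nu_{ab}X_{ab}=F_{ab}\quad\text{almost everywhere.}
\]
Formally, $\LL X=X'+[H,X]$.

\begin{lem}\label{prod}
Let $V,\tilde V,X,R$ be bounded families with $\LL X+VX-X\tilde V=R$, and let $U,\tilde U$ be associated with $V,\tilde V$. Then
\[
X(t)\tilde U(t)=U(t)X(0)+\int_0^tU(t,s)R(s)\tilde U(s)\,ds.
\]
\end{lem}
\begin{proof}
Let $u(t)=\tilde U(t)f$, let $\Pi_N$ be the projection on the first $N$ basis vectors, and put $w^N=X\Pi_Nu$. Differentiating a finite sum, we find
\[
(w^N_a)'+\lambda_aw^N_a=\big((R-VX+X\tilde V)\Pi_Nu-X\Pi_N\tilde Vu\big)_a.
\]
We integrate in time and let $N\to\infty$. By dominated convergence, $w=Xu$ is a bounded solution of $w'+Hw+Vw=Ru$, which gives the formula.
\end{proof}

\begin{lem}\label{trace}
Let $X,Y\in\mathscr S_1$ and let $U$ be a bounded injective operator with dense range. If $XU=UY$, then $\tr X=\tr Y$.
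\end{lem}
\begin{proof}
For $z\neq0$ and $N\geq1$, $U$ maps $\ker(Y-z)^N$ injectively into $\ker(X-z)^N$, and $U^*$ maps $\ker(X^*-\bar z)^N$ injectively into $\ker(Y^*-\bar z)^N$. By the Fredholm alternative, $X$ and $Y$ have the same non-zero eigenvalues with the same algebraic multiplicities. By Lidskii's theorem \cite[Chapter 3]{Si}, the trace is the sum of these eigenvalues.
\end{proof}

We will also use multipliers acting on the entries of an operator. Any $\Phi\in H^1(\R)$ can be written as $\Phi(\nu)=\int_\R\check\Phi(\sigma)e^{i\sigma\nu}d\sigma$, with
\[
|\Phi|_W:=\norm{\check\Phi}_{L^1(\R)}\leq C\norm{\Phi}_{H^1(\R)}.
\]
The quantity $|\Phi|_W$ is invariant under affine changes of the variable $\nu$. We define
\begin{equation}\label{mult}
\Phi(\ad)X=\int_\R\check\Phi(\sigma)\,e^{i\sigma H}Xe^{-i\sigma H}d\sigma.
\end{equation}
This operator has entries $\Phi(\nu_{ab})X_{ab}$. The map $\Phi(\ad)$ has norm at most $|\Phi|_W$, both for the operator norm and for the trace norm.

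Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,-2]$ and $\theta=1$ on $[-1,\infty)$. For $r\neq0$, put
\begin{equation}\label{gr}
g_r(\xi)=e^{-r\xi}\big(\theta(\xi)-\mathbf 1_{\{r<0\}}\big).
\end{equation}
This function is supported in $[-2,\infty)$ if $r>0$ and in $(-\infty,-1]$ if $r<0$. Moreover, $|g_r|+|g_r'|\leq C(1+|r|)e^{-r\xi}$. Computing the $H^1$ norm, we obtain
\begin{equation}\label{gam}
|g_r|_W\leq\gamma(r):=\left\{\begin{array}{ll}C\,r^{-1/2}e^{3r},&r>0,\\ C\,|r|^{-1/2}e^{-|r|/2},&r<0,\end{array}\right.
\end{equation}
with an absolute constant $C$.

\section{Weighted estimates and intertwining operators}

In this section $V_1,V_2$ are bounded families with $\norm{V_j(t)}\leq M$, and $U_1,U_2$ are their evolution operators. The constants do not depend on $\HH$ or $H$.

\subsection{Solvability in the trace class}

\begin{prop}\label{solve}
There is a constant $C_*=C_*(M,T)$ with the following property. For every $R\in L^\infty(0,T;\mathscr S_1)$ there exist $F\in L^\infty(0,T;\mathscr S_1)$ and a bounded family $X$, with $X(t)\in\mathscr S_1$ for all $t\in[0,T]$, such that
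\[
\LL X=F=R-V_1X+XV_2,\qquad\int_0^T\norm{F(t)}_1dt\leq C_*\int_0^T\norm{R(t)}_1dt.
\]
\end{prop}
\begin{proof}
For $\rho\geq1$, set
\[
G_{t,s}(\nu)=e^{-\nu(t-s)}\big(\theta(\nu/\rho+\rho s)-\mathbf 1_{\{t<s\}}\big),\qquad w(t)=e^{-\rho^2t^2/2}.
\]
With $r=\rho(t-s)$, we have $G_{t,s}(\nu)=e^{\rho^2s(t-s)}g_r(\nu/\rho+\rho s)$ and $w(t)=w(s)e^{-\rho^2s(t-s)-r^2/2}$. Hence \eqref{gam} gives
\begin{equation}\label{ker}
w(t)\,|G_{t,s}|_W\leq e^{-r^2/2}\gamma(r)\,w(s).
\end{equation}
The constant $C_0=\int_\R e^{-r^2/2}\gamma(r)\,dr$ is finite. Therefore, for $F\in L^\infty(0,T;\mathscr S_1)$, the integral
\[
\mathcal GF(t)=\int_0^TG_{t,s}(\ad)F(s)\,ds
\]
converges in $\mathscr S_1$ and is bounded for $t\in[0,T]$. Here we use that an $\mathscr S_1$-valued map with measurable entries is strongly measurable, being the limit of its finite sections. The entries of $\mathcal GF$ have the form
\[
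e^{-\nu_{ab}t}\Big(c_{ab}-\int_t^Te^{\nu_{ab}s}F_{ab}(s)\,ds\Big)
\]
with constants $c_{ab}$, so that $\LL\mathcal GF=F$. By \eqref{ker} and Young's inequality,
\[
\norm{w\,\mathcal GF}_{L^k(0,T;\mathscr S_1)}\leq C_0\rho^{-1}\norm{wF}_{L^k(0,T;\mathscr S_1)},\qquad k=1,\infty.
\]
Take $\rho=1+4C_0M$. The map $F\mapsto V_1\mathcal GF-(\mathcal GF)V_2$ then has norm at most $1/2$ in both weighted spaces. We solve $F+V_1\mathcal GF-(\mathcal GF)V_2=R$ by a Neumann series and put $X=\mathcal GF$. The estimate holds with $C_*=2e^{\rho^2T^2/2}$.
\end{proof}

\subsection{Intertwining operators}
We call \emph{intertwiner} for $(H,V_1,V_2)$ a bounded family $A$ such that
\begin{equation}\label{A}
\LL A+V_2A-AV_1=0,\qquad A(0)=A(T)=I.
\end{equation}

\begin{prop}\label{inter}
We have $U_1(T)=U_2(T)$ if and only if an intertwiner exists. In that case it is unique and satisfies
\[
A(t)U_1(t)=U_2(t),\qquad\norm{A(t)}\leq C_*(M,T),\qquad t\in[0,T].
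\]
\end{prop}
\begin{proof}
If $A$ is an intertwiner, Lemma \ref{prod} gives $A(t)U_1(t)=U_2(t)$. Thus $U_1(T)=U_2(T)$, and $A$ is unique by \eqref{bu}.

Conversely, assume that $U_1(T)=U_2(T)=:U$. Fix $f\in\HH$ and $h\in L^\infty(0,T;\HH)$, and put $u_j(t)=U_j(t)f$. We apply Proposition \ref{solve} to the rank one operators $R(t)=\langle\cdot,h(t)\rangle u_1(t)$. Since $U_1(T,s)u_1(s)=Uf$, Lemma \ref{prod} yields
\[
X(T)U=U\big(X(0)+S\big),\qquad Sg:=\Big(\int_0^T\langle U_2(s)g,h(s)\rangle\,ds\Big)f.
\]
By \eqref{bu} and Lemma \ref{trace}, $\tr S=\tr X(T)-\tr X(0)$. Summing the diagonal entries of $\LL X=F$, we see that this difference equals $\int_0^T\tr F\,dt$. It follows that
\[
\Big|\int_0^T\langle u_2(t),h(t)\rangle\,dt\Big|=|\tr S|\leq C_*\int_0^T\norm{u_1(t)}\,\norm{h(t)}\,dt.
\]
As $h$ is arbitrary and $u_1,u_2$ are continuous, we obtain $\norm{U_2(t)f}\leq C_*\norm{U_1(t)f}$ for all $t$. By \eqref{bu}, there is a unique bounded operator $A(t)$ with $A(t)U_1(t)=U_2(t)$. It satisfies $\norm{A(t)}\leq C_*$, $A(0)=A(T)=I$ and $A(t)U_1(t,s)=U_2(t,s)A(s)$. In particular,
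\begin{equation}\label{ts}
\langle A(t)U_1(t,s)e_b,e_a\rangle=\langle A(s)e_b,U_2(t,s)^*e_a\rangle,\qquad s\leq t.
\end{equation}

It remains to derive the differential equation. By Duhamel's formula, $U_1(t,s)e_b-e_b$ and $U_2(t,s)^*e_a-e_a$ are $O(t-s)$. Thus \eqref{ts} shows that $A_{ab}$ is Lipschitz, and so $A$ is weakly continuous. If $s$ is a Lebesgue point of $V_1(\cdot)e_b$ and of $V_2(\cdot)^*e_a$, the same formula gives, in norm as $t\downarrow s$,
\[
\frac{U_1(t,s)e_b-e_b}{t-s}\to-(\lambda_b+V_1(s))e_b,\qquad
\frac{U_2(t,s)^*e_a-e_a}{t-s}\to-(\lambda_a+V_2(s)^*)e_a.
\]
Differentiating \eqref{ts} at $t=s$, we obtain \eqref{A}.
\end{proof}

\section{Construction of the counterexamples}

In this section $\Omega=(0,L)$, and the subscripts $x,t$ denote derivatives. We call a function $u$ \emph{regular} if $u,u_t,u_x,u_{xx}$ belong to $L^k(\Omega\times(\delta,T))$ for all $k<\infty$ and $\delta>0$. Then $u$ and $u_x$ are continuous on $[0,L]\times(0,T]$. By parabolic regularity \cite[Chapter IV]{LSU}, the solutions of \eqref{eq} and \eqref{conv} are regular.

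\subsection{Solutions with compact support in time}
We use the following null controllability theorem \cite{DFGZ,IY}. Consider the heat equation on a bounded interval, with the Dirichlet condition and bounded measurable coefficients of orders zero and one. Then any $L^2$ state can be driven to zero, in any positive time, by an $L^2$ source supported in any given open subinterval.

\begin{lem}\label{psi}
Let $b,q\in L^\infty(Q)$ and $0<t_1<t_*<t_2<T$. There is a real regular function $\psi$, vanishing for $t\notin[t_1,t_2]$, such that
\[
-\psi_t-\psi_{xx}-b\psi_x+q\psi=0\ \text{ in }Q,\qquad\psi(0,\cdot)=0,\qquad\psi(\cdot,t_*)>0\ \text{ in }\Omega.
\]
\end{lem}
\begin{proof}
Extend $b$ and $q$ by zero to $x\in(0,L+2)$. On this interval we solve the equation backward in time, with the Dirichlet condition, $\psi(\cdot,T)=0$, and a source supported in $[L+1,L+2]\times[t_1,t_2]$. For $t_*<t<t_2$ we take as source the characteristic function of $(L+1,L+2)$. By the strong maximum principle, $\psi(\cdot,t_*)>0$. For $t_1<t<t_*$ we take a real control such that $\psi(\cdot,t_1)=0$. The source vanishes for $x<L+1$, so the restriction of $\psi$ to $Q$ is regular.
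\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $\psi$ be given by Lemma \ref{psi} with $b=0$, and let $\phi>0$ be the solution of \eqref{eq} with $f=\sin(\pi x/L)$. For any solution $u$ of \eqref{eq}, put
\[
J[u](x,t)=\int_0^x\psi(y,t)u(y,t)\,dy.
\]
We have $(\psi u)_t=(\psi u_x-\psi_xu)_x$, and both $u$ and $\psi$ vanish at $x=0$. Hence
\begin{equation}\label{J}
J[u]_x=\psi u,\qquad J[u]_t=\psi u_x-\psi_xu,\qquad J[u]_t-J[u]_{xx}=-2\psi_xu.
\end{equation}
The maximum of $J[\phi]$ on $\overline Q$ is positive, and we denote it by $1/\varepsilon_0$. For $0\leq\varepsilon<\varepsilon_0$ we define
\begin{equation}\label{darb}
\tau=1-\varepsilon J[\phi]>0,\qquad\tilde\phi=\phi/\tau,\qquad p_\varepsilon=-2(\log\tau)_{xx}=2\varepsilon(\psi\tilde\phi)_x.
\end{equation}
The function $p_\varepsilon$ is continuous and vanishes for $t\notin[t_1,t_2]$. It also vanishes at $x=0$, since $\psi$ and $\tilde\phi$ do.

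From \eqref{J} we get $2\phi_x\tau_x-\phi\tau_t=\phi\tau_{xx}$. Therefore
\[
(\pd_t-\pd_x^2+q)\tilde\phi=\frac{2\phi_x\tau_x-\phi\tau_t+\phi\tau_{xx}}{\tau^2}-\frac{2\phi\tau_x^2}{\tau^3}=2(\log\tau)_{xx}\,\tilde\phi=-p_\varepsilon\tilde\phi.
\]
Now let $u$ be any solution of \eqref{eq} and set $\tilde u=u+\varepsilon\tilde\phi J[u]$. By the last identity and \eqref{J},
\[
(\pd_t-\pd_x^2+q+p_\varepsilon)\tilde u=p_\varepsilon u-2\varepsilon\tilde\phi\,\psi_xu-2\varepsilon\tilde\phi_x\psi u=0.
\]
The function $\tilde u$ vanishes at $x=0$ and at $x=L$, because $u$ and $\phi$ do. It coincides with $u$ for $t\notin[t_1,t_2]$, and in particular at $t=0$ and $t=T$. This proves that $\UU_{q+p_\varepsilon}=\UU_q$.

The norm $\norm{p_\varepsilon}_{L^\infty(Q)}$ is continuous in $\varepsilon$ and vanishes at $\varepsilon=0$. Since $\tau=1$ and $\tau_x=0$ at $x=0$, we have $|\log\tau|\leq\frac{L^2}4\norm{p_\varepsilon}_{L^\infty(Q)}$. Thus the norm tends to infinity as $\varepsilon\to\varepsilon_0$, and it takes the value $r$.

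Finally, let $q=0$. We may assume that $1<\sigma<2$. We have $\phi=e^{-\pi^2t/L^2}\sin(\pi x/L)$, and we replace $\psi$ by Tychonoff's solution \cite{Ty}
\[
\psi(x,t)=\sum_{k\geq0}(-1)^ka^{(k)}(t)\frac{x^{2k+1}}{(2k+1)!},
\]
where $a\geq0$ is a non-zero function of Gevrey order $\sigma$ supported in $[t_1,t_2]$. Using $(j+k)!\leq2^{j+k}j!\,k!$ and $\sigma<2$, we find $|\pd_t^j\psi|\leq C^{j+1}(j!)^\sigma$ for $x$ in any bounded subset of $\C$. Moreover $\psi_t+\psi_{xx}=0$, $\psi(0,\cdot)=0$, and $J[\phi](x,t)>0$ when $a(t)>0$ and $x>0$ is small. So the above argument applies. The Gevrey class is stable under the operations in \eqref{darb}, and hence it contains $p_\varepsilon$.\qed

\subsection{Proof of Proposition \ref{p1}}
We apply a Doob transform to the equation satisfied by $v_x$. Let $\psi$ be given by Lemma \ref{psi} with $q=0$, and let $\tau=1+\varepsilon\psi$, with $\varepsilon>0$ so small that $\tau>0$. For a solution $v$ of \eqref{conv}, put
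\[
\tilde v=\tau v-\int_0^x\tau_xv\,dy,\qquad\text{so that}\quad\tilde v_x=\tau v_x.
\]
Since $\tau(0,\cdot)=1$, an integration by parts gives $\tilde v_t=\tau v_t+\int_0^x(\tau_tv_x-\tau_xv_t)\,dy$. This identity holds first for smooth functions and then, by density, for regular ones. The equations give $\tau_tv_x-\tau_xv_t=-(\tau_xv_x)_x$, and $v_x(0,\cdot)=0$. Hence
\[
\tilde v_t=\tau v_t-\tau_xv_x=\tilde v_{xx}-(b+2\tau_x/\tau)\,\tilde v_x.
\]
Thus $\tilde v$ solves \eqref{conv} with $b$ replaced by $b+p$, where $p=2\tau_x/\tau$, and $\tilde v=v$ for $t\notin[t_1,t_2]$. Since $\psi(\cdot,t_*)$ is not constant, $p\neq0$.\qed

\section{Recovery on an arbitrary domain}

This section is devoted to the proof of Theorem \ref{t2}. Let $p=q_2-q_1$ and let $c(t)$ be the mean of $p(\cdot,t)$ over $\Omega$. It suffices to prove that $p=c$, since the equality of the maps then gives $\int_0^Tc\,dt=0$.

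Suppose that $p\neq c$, and let $(T_i,T_{i+1})$ be the first interval of the partition on which $p-c$ does not vanish identically. After a gauge transformation of $q_2$, we may assume that $c=0$ on $(0,t')$ for some $t'\in(T_i,T_{i+1})$. Then $U_1(T_i)=U_2(T_i)$, and \eqref{bu} gives $U_1(T,T_i)=U_2(T,T_i)$. We can therefore take $T_i$ as the origin of time. By analyticity, there are an integer $k\geq0$ and a real function $h\in L^\infty(\Omega)$, non-zero and of mean zero, such that
\begin{equation}\label{tay}
\norm{p(\cdot,t)-t^kh}_{L^\infty(\Omega)}\leq Ct^{k+1}\quad\text{for almost every }t\in(0,T).
\end{equation}
We will reach a contradiction by showing that $h$ is constant. We identify functions with multiplication operators, and $H$ is the Dirichlet Laplacian.

\subsection{The intertwiner for small times}
Let $A$ be given by Proposition \ref{inter} and let $K=A-I$. Then
\[
\LL K=F:=-p-q_2K+Kq_1,\qquad K(0)=K(T)=0.
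\]
With $\nu=\nu_{ab}$, this gives
\begin{equation}\label{two}
K_{ab}(t)=\int_0^te^{-\nu(t-s)}F_{ab}(s)\,ds=-\int_t^Te^{-\nu(t-s)}F_{ab}(s)\,ds.
\end{equation}
We multiply the first expression by $\theta(t\nu)$ and the second by $1-\theta(t\nu)$, and we add. In the notation \eqref{gr}, we obtain $K(t)=\int_0^Tg_{1-s/t}(t\,\ad)F(s)\,ds$ for $t>0$. Hence
\[
\norm{K(t)}\leq\int_0^T\gamma(1-s/t)\,\norm{F(s)}\,ds.
\]
By \eqref{gam}, a bound $\norm{F(t)}\leq Ct^j$ implies $\norm{K(t)}\leq C't^{j+1}$. Since $F$ is bounded and $\norm{F(t)}\leq C(t^k+\norm{K(t)})$, an induction yields $\norm{K(t)}\leq Ct^{k+1}$. Extending $F$ by zero for $t>T$, we deduce from \eqref{tay} and \eqref{two} that
\begin{equation}\label{F}
\norm{F(t)+t^kh}\leq Ct^{k+1}\ \text{ for a.e. }t>0,\qquad\int_0^\infty e^{\nu_{ab}t}F_{ab}(t)\,dt=0.
\end{equation}

Let $\chi\in C_0^\infty((-\infty,0))$ and put $\Phi_r(\xi)=|\xi|^{k+1}\chi(\xi)e^{r\xi}/k!$ for $r>0$. Then $\int_0^\infty r^k\Phi_r\,dr=\chi$, and $|\Phi_r|_W\leq Ce^{-\delta r}$ for some $\delta>0$. For $\mu\geq1$, the second part of \eqref{F} allows us to write
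\[
\chi(\ad/\mu)h=\mu^{k+1}\int_0^\infty\Phi_{\mu t}(\ad/\mu)\big(F(t)+t^kh\big)\,dt.
\]
The first part then gives
\begin{equation}\label{small}
\norm{\chi(\ad/\mu)h}\leq C\mu^{-1}.
\end{equation}

\subsection{Proof of Theorem \ref{t2}}
Fix $\varphi\in C_0^\infty(\Omega)$ and a unit vector $\eta\in\R^n$. For $\sigma\in\R$, set
\[
v_\mu(\sigma)=e^{-i\sigma H/\mu}\big(e^{i\mu x\cdot\eta/2}\varphi\big),\qquad E_\mu(\sigma)=\langle hv_\mu(\sigma),v_\mu(\sigma)\rangle.
\]
The functions $E_\mu$ are real and uniformly bounded. Let $E$ be a weak-$*$ limit in $L^\infty(\R)$ along a sequence $\mu\to\infty$. By \eqref{mult} and \eqref{small}, we have $\int_\R\check\chi E\,d\sigma=0$ for all $\chi\in C_0^\infty((-\infty,0))$. Since $E$ is real, its Fourier transform is then supported at the origin. Since $E$ is bounded, it is constant.

On the other hand, for $|\sigma|$ smaller than some $\sigma_0>0$ independent of $\mu$, the function
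\[
e^{i\mu(x\cdot\eta/2-\sigma/4)}\varphi(x-\sigma\eta)
\]
has compact support in $\Omega$ and solves $(i\pd_\sigma+\mu^{-1}\Delta_x)v=O(\mu^{-1})$ in $L^2(\Omega)$. By Duhamel's formula it differs from $v_\mu(\sigma)$ by $O(\mu^{-1})$. Thus
\[
E(\sigma)=\int_\Omega h(x)|\varphi(x-\sigma\eta)|^2dx,\qquad|\sigma|<\sigma_0.
\]
Differentiating at $\sigma=0$, we find $\int_\Omega h\,\eta\cdot\nabla|\varphi|^2dx=0$. The functions $|\varphi|^2$ span $C_0^\infty(\Omega)$, so $\nabla h=0$. As $\Omega$ is connected, $h$ is constant. This is the required contradiction.\qed

\section{Recovery on product domains}

In this section $\Omega=\omega\times(0,L_1)\times\dots\times(0,L_d)$ with $d\geq2$, and $\UU_{q_1}=\UU_{q_2}$ with $|q_j|\leq M$. We denote by $H_\omega$ the Dirichlet Laplacian of $\omega$ and by $(e_a,\lambda_a)$ its eigenpairs. We allow the factor $\omega$ to be absent, in which case $L^2(\omega)=\C$ and $H_\omega=0$.

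We rescale the last $d$ variables to $y\in(0,\pi)^d$. The operator becomes
\[
H=H_\omega-\sum_i\alpha_i\pd_{y_i}^2,\qquad\alpha_i=\pi^2/L_i^2,
\]
and we put $B(k,l)=\sum_i\alpha_ik_il_i$. Let $\T=\R/2\pi\Z$. We extend $q_j$ to $y\in\T^d$ as a function which is even in each $y_i$, and we denote by $\hat q_j(l)\in L^\infty(\omega\times(0,T))$, $l\in\Z^d$, its Fourier coefficients in $y$.

We call $m\in\Z^d$ \emph{admissible} if its entries have greatest common divisor one and at least two of them are non-zero. For such $m$, let $\beta=B(m,m)$ and
\[
q_j^m=\sum_{\ell\in\Z}\hat q_j(\ell m)e^{i\ell z},\qquad z\in\T.
\]
Evaluated at $z=m\cdot y$, this function is the average of the translates of $q_j$ by the subgroup $\{y'\in\T^d:\ m\cdot y'\in2\pi\Z\}$. Hence $|q_j^m|\leq M$. With $D=-i\pd_z$ and $\kappa\in\C$, we denote by $U_j^\kappa(t)$ the evolution operator on $L^2(\omega\times\T)$ of
\begin{equation}\label{red}
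v'+H^\kappa v+q_j^mv=0,\qquad H^\kappa=H_\omega+\beta(D+\kappa)^2.
\end{equation}

\subsection{Reduction to directional averages}

\begin{lem}\label{reduc}
Let $m$ be admissible, $k^0\in\Z^d$ and $\kappa=B(k^0,m)/\beta$. Then $U_1^\kappa(T)=U_2^\kappa(T)$. If $\omega$ is absent, we also have $\int_Q(q_2-q_1)\,dxdt=0$.
\end{lem}
\begin{proof}
A real vector space is not a countable union of proper subspaces. We can thus find $\zeta\in\R^d$ with $B(\zeta,m)=0$ and $B(\zeta,l)\neq0$ for all $l\in\Z^d\setminus\Z m$. No coordinate vector lies in $\Z m$, so all the entries of $\zeta$ are non-zero. By the pigeonhole principle, there are $s_N\to\infty$ and $k^N\in\Z^d$ such that $k^N-k^0-s_N\zeta\to0$. Then
\begin{equation}\label{kN}
B(k^N,m)\to\beta\kappa,\qquad|B(k^N,l)|\to\infty\ \ (l\notin\Z m),\qquad|k^N_i|\to\infty\ \ (1\leq i\leq d).
\end{equation}

Let $P$ be the orthogonal projection of $L^2(\omega\times\T^d)$ on the functions which are odd in each $y_i$, and identify its range with $L^2(\Omega)$. It commutes with $q_j$, and it maps $e_ae^{il\cdot y}$ to a multiple of the Dirichlet eigenfunction $e_a\prod_i\sin(l_iy_i)$. Consequently, if $A$ is the intertwiner for $(H,q_1,q_2)$, then $AP$ satisfies the differential equation in \eqref{A} on $\omega\times\T^d$. We set
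\[
A^N(t)=2^de^{-ik^N\cdot y}A(t)Pe^{ik^N\cdot y},\qquad\norm{A^N(t)}\leq2^dC_*.
\]
Let $f_N(t)$ be the entry of $A^N(t)$ with row $(a,l)$ and column $(b,l')$ in the normalized basis $e_ae^{il\cdot y}$. It satisfies
\begin{equation}\label{fN}
f_N'+\nu_Nf_N+(q_2A^N-A^Nq_1)_{(a,l),(b,l')}=0,
\end{equation}
where
\[
\nu_N=\lambda_a-\lambda_b+2B(k^N,l-l')+B(l,l)-B(l',l').
\]
The operator $2^dP$ is the identity plus a signed sum of reflections. Thus the last property in \eqref{kN} gives $f_N(0)=f_N(T)=\delta_{ab}\delta_{ll'}$ for large $N$.

After passing to a subsequence, all the entries of $A^N$ converge weakly-$*$ in $L^\infty(0,T)$ to those of a bounded family $A^\infty$. By uniform boundedness, $\int_0^T\langle A^Nv,w\rangle dt\to\int_0^T\langle A^\infty v,w\rangle dt$ for all $v,w\in L^2(0,T;L^2(\omega\times\T^d))$. So the last term of \eqref{fN} is bounded and converges, in the sense of distributions, to the same expression with $A^\infty$.

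If $l-l'\notin\Z m$, then $|\nu_N|\to\infty$. Dividing \eqref{fN} by $\nu_N$, we see that $f_N\to0$ as a distribution. Hence $A^\infty$ commutes almost everywhere with the projection $\Pi$ on the frequencies $l\in\Z m$.

If $l=\ell m$ and $l'=\ell'm$, then
\[
\nu_N\to\lambda_a-\lambda_b+\beta(\ell+\kappa)^2-\beta(\ell'+\kappa)^2.
\]
In this case the $f_N$ are uniformly Lipschitz, so they converge uniformly on $[0,T]$. We identify the range of $\Pi$ with $L^2(\omega\times\T)$, so that $\Pi q_j\Pi=q_j^m$. Passing to the limit in \eqref{fN}, we find that $\Pi A^\infty\Pi$ is an intertwiner for $(H^\kappa,q_1^m,q_2^m)$. Proposition \ref{inter} gives the first assertion.

For the second one, we repeat the argument with $\Z m$ replaced by $\{0\}$, choosing $\zeta$ with $B(\zeta,l)\neq0$ for all $l\in\Z^d\setminus\{0\}$. We obtain a scalar function $f$ with $f'+(\hat q_2(0)-\hat q_1(0))f=0$ and $f(0)=f(T)=1$. Since the potentials are real, the integral of $\hat q_2(0)-\hat q_1(0)$ vanishes.
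\end{proof}

\subsection{Complex quasi-momenta}

\begin{lem}\label{liou}
Assume that $L_i^2/L_j^2\notin\mathbb Q$. Then there is an intertwiner $A_0$ for $(H_\omega,\hat q_1(0),\hat q_2(0))$, and for almost every $t$,
\begin{equation}\label{comm}
\hat q_2(l)A_0=A_0\hat q_1(l)\quad\text{for all }l\in\Z^d\text{ with }l_il_j\neq0.
\end{equation}
\end{lem}
\begin{proof}
Each such $l$ is a non-zero multiple of an admissible $m$ with $m_im_j\neq0$. We fix this $m$ and put $\HH=L^2(\omega\times\T)$.

\emph{Step 1: a bound uniform in $\kappa$.} The group $B(\Z^d,m)$ contains $\alpha_im_i\Z+\alpha_jm_j\Z$, which is dense in $\R$. We have $H^\kappa=H^0+2\beta\kappa D+\beta\kappa^2$ and $\norm{De^{-tH^0}}\leq Ct^{-1/2}$. So the Duhamel series shows that $U_1^\kappa(t)$ and $U_2^\kappa(t)$ are entire functions of $\kappa$. By Lemma \ref{reduc}, it follows that $U_1^\kappa(T)=U_2^\kappa(T)$ for all $\kappa\in\C$.

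Write $\kappa=\mu+i\eta$ with $\mu,\eta\in\R$. The operator
\[
S(t)=\exp\big(2i\beta\eta t(D+\mu)-\beta\eta^2t\big)
\]
is a non-zero multiple of a translation in $z$. The substitution $w=S(t)v$ turns \eqref{red} into an equation with the self-adjoint operator $H^\mu$ and a translated potential, which is still bounded by $M$. We apply Proposition \ref{inter} and conjugate back by $S(t)$. This gives a unique bounded operator $A^\kappa(t)$ such that
\begin{equation}\label{unif}
A^\kappa(t)U_1^\kappa(t)=U_2^\kappa(t),\qquad\norm{A^\kappa(t)}\leq C_*(M,T),\qquad\kappa\in\C.
\end{equation}

\emph{Step 2: holomorphy.} Let $\mathbb D\subset\C$ be a disc, and let $\mathcal A$ be the Hilbert space of square integrable holomorphic functions $\mathbb D\to\HH$. It is the tensor product of the Bergman space of $\mathbb D$ with $\HH$. The multiplication by $\kappa$ is a bounded operator $Z$ acting on the first factor. The map $f(\kappa)\mapsto U_1^\kappa(t)f(\kappa)$ is the evolution operator in $\mathcal A$ of
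\[
v'+H^0v+(2\beta ZD+\beta Z^2+q_1^m)v=0.
\]
The operator in brackets and its formal adjoint $2\beta Z^*D+\beta(Z^*)^2+q_1^m$ are uniformly bounded from the domain of $(H^0)^{1/2}$ to $\mathcal A$. By the remark following \eqref{bu}, this evolution operator has dense range in $\mathcal A$.

Fix $t$ and $h\in\HH$. We can find $f_N\in\mathcal A$ such that $U_1^\kappa(t)f_N(\kappa)\to h$ in $\mathcal A$, hence locally uniformly in $\mathbb D$. By \eqref{unif}, the holomorphic functions $U_2^\kappa(t)f_N(\kappa)$ converge locally uniformly to $A^\kappa(t)h$. Thus $\kappa\mapsto A^\kappa(t)h$ is entire and bounded. By Liouville's theorem, $A^\kappa(t)$ does not depend on $\kappa$.

\emph{Step 3: conclusion.} Let $A_{\ell\ell'}(t)$ be the blocks of this operator in the basis $e^{i\ell z}$. They are operators on $L^2(\omega)$. For every real $\kappa$, equation \eqref{A} holds with $(H^\kappa,q_1^m,q_2^m)$. The only term of its block $(\ell,\ell')$ which contains $\kappa$ is $2\beta\kappa(\ell-\ell')A_{\ell\ell'}$. Hence $A_{\ell\ell'}=0$ for $\ell\neq\ell'$.

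The block $(\ell,\ell)$ now says that $A_{\ell\ell}$ is an intertwiner for $(H_\omega,\hat q_1(0),\hat q_2(0))$. By the uniqueness in Proposition \ref{inter}, $A_{\ell\ell}=:A_0$ depends neither on $\ell$ nor on $m$. For $\ell\neq0$, the block $(\ell,0)$ reads $\hat q_2(\ell m)A_0-A_0\hat q_1(\ell m)=0$. This is \eqref{comm}.
\end{proof}

We will combine this lemma with an elementary remark. Let $w$ be a bounded function whose Fourier coefficients in $y$ vanish when $l_il_j\neq0$. Then $w$ is the sum of a function independent of $y_i$ and a function independent of $y_j$. Omitting the other variables, we have almost everywhere
\begin{equation}\label{rect}
w(y_i,y_j)=w(y_i,y_j')+w(y_i',y_j)-w(y_i',y_j').
\end{equation}
In particular, if $w$ vanishes near $\{y_i=0\}$ and near $\{y_j=0\}$, then $w=0$.

\subsection{Proof of Theorem \ref{t3}}
Here $\omega$ is absent and $d=n$.

(i) The intertwiner $A_0(t)=\exp\big(\int_0^t(\hat q_1(0)-\hat q_2(0))\,ds\big)$ is a non-zero scalar. So \eqref{comm} gives $\hat q_1(l)=\hat q_2(l)$ whenever $l_il_j\neq0$. This proves the first assertion, and the second follows from \eqref{rect}.

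(ii) The condition is sufficient, by taking tensor products. Conversely, assume that $\UU_{q_1}=\UU_{q_2}$ and let $m$ be admissible. By the form of $q_1$, we have $q_1^m=\hat q_1(0)$, which depends only on $t$. Let $v(t)=U_2^0(t)1$. By the maximum principle, $e^{-MT}\leq v\leq e^{MT}$. By Lemma \ref{reduc} with $k^0=0$, we have $v(T)=\exp(-\int_0^T\hat q_1(0)\,dt)$. We divide \eqref{red} by $v$ and integrate over $\T\times(0,T)$ to get
\[
\frac\beta{2\pi}\int_0^T\!\!\int_\T\frac{|\pd_zv|^2}{v^2}\,dzdt=\int_0^T\big(\hat q_2(0)-\hat q_1(0)\big)\,dt.
\]
The right-hand side vanishes by Lemma \ref{reduc}. Thus $v$ is independent of $z$, and so is $q_2^m=-\pd_tv/v$. As $m$ is arbitrary, $\hat q_2(l)=0$ whenever $l$ has at least two non-zero entries. Therefore $q_2=\sum_iq_{2,i}(x_i,t)$, where the $q_{2,i}$ are combinations of averages of $q_2$ and so are bounded.

We now have $\bigotimes_i\UU_{q_{2,i}}=\bigotimes_i\UU_{q_{1,i}}$ with non-zero factors. Hence $\UU_{q_{2,i}}=c_i\,\UU_{q_{1,i}}$ with $\prod_ic_i=1$. These maps preserve positivity, so $c_i>0$. Adding $T^{-1}\log c_i$ to $q_{2,i}$ does not change $q_2$ and gives $\UU_{q_{2,i}}=\UU_{q_{1,i}}$.\qed

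\subsection{Proof of Theorem \ref{t4}}
We apply Lemma \ref{liou} with $d=2$, and we consider the operators on $L^2(\omega)$
\[
W(y,t)=q_2(\cdot,y,t)A_0(t)-A_0(t)q_1(\cdot,y,t).
\]
By \eqref{comm}, the Fourier coefficients of each entry of $W$ vanish when $l_1l_2\neq0$. By hypothesis, $W$ vanishes near $\{y_1=0\}$ and near $\{y_2=0\}$. So \eqref{rect} gives $W=0$. Averaging in $y$, we obtain $\hat q_2(0)A_0=A_0\hat q_1(0)$. The equation for $A_0$ then reduces to $\LL A_0=0$ with $A_0(0)=I$, so that $A_0=I$. Now $W=0$ means that $q_1=q_2$.\qed

\end{document}
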